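\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\mH}{m\mathfrak{H}}
\newcommand{\VN}{\mathfrak{V}_N}
\newcommand{\pf}{\noindent Proof.\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{\bf A single overlap for the Hahn polynomials and rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\begin{abstract}\noindent
A short proof is given of the result of Vinet and Zhedanov that the meta-Hahn algebra $\mH$ accounts for both the Hahn polynomials and the rational functions of Hahn type. The relevant modules are identified with a space of truncated power series, on which a bilinear form makes two of the generators symmetric. The four overlaps of the theory are then restrictions of one function, namely the coefficient of $x^n$ in the product of $(1-x)^s$ with a Jacobi polynomial. Their explicit expressions, weights, norms, recurrence relations and difference equations are derived together. No hypergeometric summation or transformation formula is used beyond the binomial series.
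\end{abstract}
\hrule

\section{Introduction}

This paper offers an elementary proof of the main result of Vinet and Zhedanov \cite{VZ}, according to which one algebra with three generators $X,Z,V$ governs two families of bispectral functions. The proof rests on the fact that these families and their biorthogonal partners are values of the same function of two arguments.

A family is bispectral when it obeys a recurrence relation in the degree and a difference equation in the variable. For the polynomials of the Askey scheme \cite{KLS} these are ordinary eigenvalue problems (EVPs). The case of interest here is that of the Hahn polynomials
\begin{equation}
Q_m(n;\hat\alpha,\hat\beta,N)={}_3F_2\left({-m,\,m+\hat\alpha+\hat\beta+1,\,-n\atop -N,\,\hat\alpha+1};1\right),\qquad m,n=0,\dots,N.
\end{equation}
Their bispectral operators realize the Hahn algebra $\mathfrak H$ \cite{GLZ}:
\begin{align}
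[K_1,[K_2,K_1]]&=aK_1^2+bK_1+c_1K_2+\kappa_1,\label{H1}\\
[K_2,[K_1,K_2]]&=a\{K_1,K_2\}+bK_2+c_2K_1+\kappa_2,\label{H2}
\end{align}
where $[A,B]=AB-BA$ and $\{A,B\}=AB+BA$.

Biorthogonal rational functions are tied instead to generalized eigenvalue problems (GEVPs) \cite{Zh}. Those of Hahn type and their partners are
\begin{equation}
\mathcal U_m(n;\alpha,\beta,N)={}_3F_2\left({-m,\,m+\beta-N,\,-n\atop -N,\,\alpha-n};1\right),\quad
\mathcal V_m(n)=\mathcal U_m(N-n;\beta+2-\alpha,\beta,N).
\end{equation}
We have dropped the constant factor $(-1)^m(-N)_m/(\beta+1)_m$ used in \cite{VZ}, and the two displayed series stop at the index $\min(m,n)$. The associated rational Hahn algebra $r\mathfrak H$ \cite{TVZ1} has the relations $[Z,X]=Z^2+Z$ and
\begin{align}
[X,Y]&=\xi_1(X^2+Z^2)+\{X,Z\}+\{Y,Z\}+\xi_2X+\xi_3Z+Y+\xi_0,\label{R1}\\
[Y,Z]&=3X^2+Z^2+\xi_1\{X,Z\}+\xi_4X+\xi_2Z+\xi_0.\label{R2}
\end{align}

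Consider now an irreducible module of dimension $N+1\ge2$ over the meta-Hahn algebra $\mH$ (Definition \ref{def}), with $Z$ invertible and $V$ diagonalizable. This makes explicit the setting of \cite{VZ}, where $\det(X-\lambda Z)$ has degree $N+1$, the solutions of the GEVP form a single ladder, and $V$ has an eigenbasis. Let $d_n$, $e_n$, $f_n$ solve
\begin{equation}
Xd_n=\lambda_nZd_n,\qquad Ve_n=\nu_ne_n,\qquad Wf_n=\rho_nf_n,\qquad W=X+\mu Z,\label{problems}
\end{equation}
let $d_n^*$, $e_n^*$, $f_n^*$ solve the transposed problems, and set
\begin{equation}
\begin{aligned}
U_m(n)&=(e_m,d_n^*),&\qquad \tilde U_m(n)&=(e_m^*,Zd_n),\\
S_m(n)&=(e_m,f_n^*),&\qquad \tilde S_m(n)&=(e_m^*,f_n).
\end{aligned}\label{overlaps}
\end{equation}
The result to be proved is the following.
{\it
\begin{enumerate}
\item The elements $W,V$ and $X,XV,Z$ of $\mH$ realize central extensions of $\mathfrak H$ and $r\mathfrak H$ respectively (Propositions \ref{pH} and \ref{pR}).
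\item Up to explicit factors, $U_m$ and $\tilde U_m$ are the functions $\mathcal U_m$ and $\mathcal V_m$, which are biorthogonal, while $S_m$ and $\tilde S_m$ are both the Hahn polynomials, which are orthogonal (Propositions \ref{pU} and \ref{pS}).
\item The four overlaps are bispectral: $U$ and $\tilde U$ satisfy two three-term GEVPs, and $S$ and $\tilde S$ two three-term EVPs (Propositions \ref{bU} and \ref{bS}).
\end{enumerate}}

Three derivations are available. The original one \cite{VZ} evaluates four contour integrals. It calls on the theory of Leonard pairs, on a ${}_3F_2$ transformation, and on truncated Euler and Pfaff formulas deduced from Saalsch\"utz's sum. Tsujimoto, Vinet and Zhedanov \cite{TVZ2} solve the six eigenproblems in a two-diagonal representation and recognize $\tilde S$ through two ${}_3F_2$ transformations. The shortest treatment we know is that of Cramp\'e, Labriet, Morey and Vinet \cite{CLMV}. They work in a difference realization and obtain four connection formulas by passing through a split basis. Bispectrality then follows from six operator actions that are left to direct verification. Infinite-dimensional modules are studied in \cite{LV}.

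We shall evaluate one sum, and derive one recurrence relation and one difference relation. Two observations allow this. First, the scalar product in \eqref{overlaps} is at our disposal and can be chosen so that $V$ and $Z$ are symmetric. Then $e_m^*=e_m$, and the three-term actions on $e_m$ follow from orthogonality. Second, with this choice \textit{all the vectors $d_n$, $Zd_n$, $d_n^*$, $f_n$, $f_n^*$ are, up to sign, of the form $x^k(1-x)^s$}.

Several ingredients are borrowed. The differential operators, the functions $d_n,e_n,f_n$, the computation of overlaps as residues and the use of the pencil $X+\mu Z$ come from \cite{VZ}. The monomials form the two-diagonal basis of \cite{TVZ2}. That $V$ and $Z$ generate $\mH$ and obey the relations of the Jacobi algebra is noted in \cite{CLMV}. Our bilinear form is the Jacobi weight integrated around the origin, a kind of orthogonality studied in \cite{KMO}. Pairing Jacobi polynomials with $x^k(1-x)^s$ is a classical source of Hahn and continuous Hahn polynomials \cite{Ci,Ko}; see also \cite{Ro} for overlaps between bases of product form.

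The paper is organized as follows. The algebra and its embeddings occupy Section 2, on whose propositions the later sections do not depend. The module, the form and the bases are set up in Section 3. The overlaps are identified in Section 4 and shown to be bispectral in Section 5. Section 6 concludes. Appendix A proves that every module under consideration reduces to the model. Scalars are complex, and $[x^n]p$ denotes the coefficient of $x^n$ in $p$.

\section{The meta-Hahn algebra $\mH$ and its two embeddings}

\begin{defi}[\cite{VZ}]\label{def}
For scalars $\eta_0,\eta_1,\eta_3$, the algebra $\mH$ has generators $X,Z,V$ and relations
\begin{align}
[Z,X]&=Z^2+Z,\label{ZX}\\
[X,V]&=\{V,Z\}+V+\eta_1(X-Z)+\eta_0,\label{XV}\\
[V,Z]&=2X+\eta_1Z+\eta_3.\label{VZ}
\end{align}
\end{defi}
We write $P=Z^2+Z$ and denote the Casimir element given in \cite{VZ} by
\begin{equation}
\Omega=\{V,P\}+2X^2+\eta_1\{X,Z\}+(2-\eta_1)Z^2+2\eta_3X+2(\eta_0+1)Z.\label{Cas}
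\end{equation}
The embeddings are direct computations. They are omitted in \cite{VZ} and are written out here for completeness.

\subsection{Hahn algebra}

Put $\tau_0=\eta_0-\mu\eta_3$, $\tau_1=\eta_1-2\mu$ and $\tau_2=2\mu^2-2\mu\eta_1-\eta_1$.

\begin{prop}\label{pH}
The element $\Omega$ is central, and $K_1=W$, $K_2=V$ satisfy \eqref{H1} and \eqref{H2} with
\[
a=2,\quad b=2\eta_3-\tau_1,\quad c_1=-1,\quad c_2=2\tau_2-\tau_1^2,\quad
\kappa_1=-\Omega-\tau_0,\quad \kappa_2=\eta_3\tau_2-\tau_0\tau_1.
\]
\end{prop}
\pf Substituting $X=W-\mu Z$ gives $[Z,W]=P$, $[V,Z]=2W+\tau_1Z+\eta_3$ and
\begin{align*}
K:=[W,V]&=\{V,Z\}+V+\tau_1W+\tau_2Z+\tau_0,\\
\Omega&=\{V,P\}+2W^2+\tau_1\{W,Z\}+(\tau_2+2)Z^2+2\eta_3W+2(\tau_0+1)Z.
\end{align*}
Hence
\[
[K,W]=\{V,P\}-\{K,Z\}-K+\tau_2P,\qquad [V,K]=\{V,[V,Z]\}-\tau_1K+\tau_2[V,Z].
\]
Insert $K$ and $[V,Z]$ on the right and use $\{\{V,Z\},Z\}=2\{V,Z^2\}+[Z,[V,Z]]=2\{V,Z^2\}+2P$. The results are \eqref{H1} and \eqref{H2}. From \eqref{H1} we get $[V,\kappa_1]=[[V,K],W]+2\{W,K\}+bK$, which vanishes by \eqref{H2}. Also $[\Omega,Z]=\{[V,Z]-2W-\tau_1Z-\eta_3,P\}=0$. Thus $\Omega$ commutes with $V$ and $Z$, and by \eqref{VZ} with $X$.\done

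The term $-\tau_0$ of $\kappa_1$ is missing in \cite{VZ}.

\subsection{Rational Hahn algebra}

\begin{prop}\label{pR}
The elements $X$, $Y=XV$ and $Z$ satisfy \eqref{R1} and \eqref{R2} with
\[
\xi_0=\tfrac12(\eta_3-\Omega),\quad \xi_1=\eta_1+1,\quad \xi_2=\eta_0+\eta_3+1,\quad \xi_3=\xi_2+\eta_1,\quad \xi_4=2\eta_3+1.
\]
\end{prop}
\pf The defining relations give
\[
[X,Y]=\{Y,Z\}+Y+\eta_1X(X-Z)+\eta_0X-PV,\qquad [Y,Z]=X(2X+\eta_1Z+\eta_3)-PV.
\]
Since $2PV=\{V,P\}-\{[V,Z],Z\}-[V,Z]$, equations \eqref{VZ} and \eqref{Cas} yield
\begin{equation}
-PV=\xi_0+X^2+(1+\tfrac12\eta_1)(\{X,Z\}+Z^2)+(\eta_3+1)X+(\xi_2+\tfrac12\eta_1)Z.\label{PV}
\end{equation}
It remains to substitute \eqref{PV} and $2XZ=\{X,Z\}-P$.\done

\begin{rem}
``Embedding'' is to be understood as a realization of the relations, which is what is checked in \cite{VZ}. It cannot mean injectivity when $\xi_0$ is a free central generator. Indeed, \eqref{PV} turns the identity $PY=(X+2Z+1)PV$ of $\mH$ into a relation between $X,Y,Z,\xi_0$. For each scalar $t$, \eqref{R1} and \eqref{R2} have a scalar solution with $Z=0$ and $X=t$, and there this relation would read $t(t+1)(2t+\eta_3)=0$.
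\end{rem}

\section{Representations of $\mH$ on truncated power series}

\subsection{The differential model}

Let $\VN=\mathbb C[[x]]/(x^{N+1})$ and consider the operators
\begin{equation}
Z=x-1,\quad X=x(1-x)\frac{d}{dx}-\alpha,\quad
V=x(1-x)\frac{d^2}{dx^2}+\big((N-1-\beta)x-N\big)\frac{d}{dx}.\label{model}
\end{equation}
For an integer $n\ge0$ and scalars $s,t$ we put
\begin{equation}
g_{n,s}=x^n(1-x)^s,\qquad \gamma=\beta-N,\qquad \nu_t=-t(t+\gamma),\qquad u_n=n(n-N-1).
\end{equation}

\begin{prop}\label{pg}
One has
\begin{align}
Zg_{n,s}&=-g_{n,s+1}=g_{n+1,s}-g_{n,s},\label{Zg}\\
\big(X+(n+s)Z\big)g_{n,s}&=-(\alpha+s)\,g_{n,s},\label{Xg}\\
Vg_{n,s}&=u_n\,g_{n-1,s}+\nu_{n+s}\,g_{n,s}+s(s+\beta)\,g_{n,s-1}.\label{Vg}
\end{align}
The operators \eqref{model} represent $\mH$ on $\VN$ with
\begin{equation}
\eta_1=N-1-\beta,\qquad \eta_3=2\alpha-\beta-1,\qquad \eta_0=\eta_1\alpha+\beta+1.\label{eta}
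\end{equation}
\end{prop}
\pf Equation \eqref{Zg} is clear. With $g=g_{n,s}$, the other two are read from
\[
\frac{g'}{g}=\frac nx-\frac s{1-x},\qquad
x(1-x)\frac{g''}{g}=\frac{n(n-1)}{x}+\frac{s(s-1)}{1-x}-(n+s)(n+s-1).
\]
Taking $s=0$ and noting that $u_{N+1}=0$, we see that the ideal $(x^{N+1})$ is preserved. Relations \eqref{ZX} and \eqref{VZ} are the Leibniz rule. By the Jacobi identity they give $[[X,V],Z]=[V,P]-\eta_1P$, so that $E=[X,V]-\{V,Z\}-V-\eta_1(X-Z)$ commutes with $Z$. Hence $E$ is multiplication by $E1=N+\eta_1(\alpha-1)=\eta_0$, which is \eqref{XV}.\done

No generality is lost by working in this model, as the next statement shows. It is proved in Appendix A.

\begin{prop}\label{pall}
Let $\eta_0,\eta_1,\eta_3$ be arbitrary and let $M$ be a module of dimension $N+1$ on which $Z$ is invertible.
\begin{enumerate}
\item[(a)] If $M$ is irreducible, it has a basis $(Z+1)^nv$, $n=0,\dots,N$, with $Xv\in\mathbb C\,Zv$.
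\item[(b)] If $M$ has such a basis, it can be identified with $\VN$ so that $Z$, $X+\sigma Z$ and $V-c$ are the operators \eqref{model}, for some scalars $\alpha,\beta,\sigma,c$.
\end{enumerate}
\end{prop}
The constants $\sigma$ and $c$ only translate $\mu$ and the eigenvalues in \eqref{problems}. We therefore use \eqref{model} from now on.

\subsection{A symmetric bilinear form}

A starred vector enters \eqref{overlaps} only through the linear functional it defines. This functional is a left (generalized) eigenvector, a notion that does not involve the scalar product. Any nondegenerate symmetric form may thus be used, and we take
\begin{equation}
(p,q)=[x^N]\,(1-x)^\beta p(x)q(x).\label{form}
\end{equation}

\begin{prop}\label{pform}
The form \eqref{form} is nondegenerate on $\VN$, and $Z^T=Z$, $V^T=V$.
\end{prop}
\pf We have $(x^j,x^k)=0$ for $j+k>N$ and $(x^j,x^{N-j})=1$, whence nondegeneracy. The symmetry of $Z$ is clear. With $w=x^{-N-1}(1-x)^\beta$, we have $(p,q)=[x^{-1}]\,wpq$ and $wVp=(x(1-x)wp')'$. A derivative has no residue, so $(Vp,q)=-[x^{-1}]\,x(1-x)wp'q'$. This is symmetric in $p$ and $q$.\done

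\subsection{The GEVP bases and the eigenbases of the pencil $X+\mu Z$}

\begin{prop}\label{pbases}
The eigenvalues are $\lambda_n=\alpha-n$ and $\rho_n=n-\alpha-\mu$, $n=0,\dots,N$. Up to normalization,
\begin{equation}
d_n=g_{n,-\alpha},\quad d_n^*=g_{N-n,\,\alpha-1-\beta},\quad
f_n=g_{n,\,\mu-n},\quad f_n^*=g_{N-n,\,n-\mu-1-\beta},\label{bases}
\end{equation}
and these vectors satisfy
\begin{equation}
-(d_k^*,Zd_n)=(f_k^*,f_n)=\delta_{kn}.\label{dual}
\end{equation}
\end{prop}
\pf Each family is triangular with respect to the monomials and is hence a basis. By \eqref{Xg}, $d_n$ and $f_n$ solve \eqref{problems} with the stated eigenvalues. These are distinct, so the solutions are unique up to scalars. The two pairings in \eqref{dual} are $[x^{k-n}]1$ and $[x^{k-n}](1-x)^{k-n-1}$. Both equal $\delta_{kn}$, the second because $(1-x)^{k-n-1}$ has degree less than $k-n$ when $k>n$. It follows that $(d_k^*,(X-\lambda_kZ)d_n)=(f_k^*,(W-\rho_k)f_n)=0$ for all $n$, so $d_k^*$ and $f_k^*$ solve the transposed problems.\done

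\subsection{The eigenbasis of $V$}

By \eqref{Vg}, $Vx^k=\nu_kx^k+u_kx^{k-1}$, where $u_1,\dots,u_N\neq0$. The eigenspaces of $V$ are thus one-dimensional, and $V$ is diagonalizable exactly when $\nu_0,\dots,\nu_N$ are distinct. As $\nu_m-\nu_k=(k-m)(k+m+\gamma)$, this means $\beta\notin\{1-N,\dots,N-1\}$, which we assume.

\begin{prop}\label{pe}
The eigenvectors of $V$ and of $V^T$ are
\begin{equation}
e_m=e_m^*=\sum_{k=0}^m\frac{(-m)_k(m+\gamma)_k}{k!\,(-N)_k}\,x^k,\qquad m=0,\dots,N.\label{e}
\end{equation}
The leading coefficient $\ell_m=(m+\gamma)_m(N-m)!/N!$ is nonzero, and
\begin{equation}
(e_m,e_k)=h_m\delta_{mk},\qquad h_m=\frac1{N!^2}\prod_{0\le j\le N,\ j\neq m}(\nu_j-\nu_m)\neq0.\label{norm}
\end{equation}
\end{prop}
\pf The equation $Ve_m=\nu_me_m$ and the symmetry of $V$ give
\[
u_{k+1}\,[x^{k+1}]e_m=(\nu_m-\nu_k)\,[x^k]e_m,\qquad u_k\,(e_m,x^{k-1})=(\nu_m-\nu_k)\,(e_m,x^k).
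\]
Starting from $[x^0]e_m=(e_m,x^N)=1$, we find
\begin{equation}
[x^j]e_m=\prod_{k=0}^{j-1}\frac{\nu_m-\nu_k}{u_{k+1}},\qquad (e_m,x^j)=\prod_{k=j+1}^N\frac{\nu_m-\nu_k}{u_k}.\label{products}
\end{equation}
The first product is \eqref{e}. The second vanishes for $j<m$, so the $e_m$ are orthogonal and $h_m$ is the product of the two expressions \eqref{products} at $j=m$. Since $u_1\cdots u_N=(-1)^NN!^2$, this is \eqref{norm}.\done

\begin{rem}
As $(e_m,x^{N-j})=[x^j](1-x)^\beta e_m$, the second product in \eqref{products} says that
\[
(1-x)^\beta e_m=\sum_{j=0}^{N-m}\frac{(m-N)_j(-m-\beta)_j}{j!\,(-N)_j}\,x^j+O(x^{N+1}).
\]
This is the Pad\'e table of the binomial function obtained in Appendix B of \cite{VZ}.
\end{rem}

Let $A_N=C_0=0$, and otherwise
\begin{equation}
\begin{aligned}
A_m&=\frac{\ell_m}{\ell_{m+1}}=\frac{(N-m)(m+\gamma)}{(2m+\gamma)(2m+\gamma+1)},\\
C_m&=\frac{A_{m-1}h_m}{h_{m-1}}=-\frac{m(m+\beta)}{(2m+\gamma-1)(2m+\gamma)},
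\end{aligned}
\end{equation}
where the common factor is to be cancelled in $A_0$ and in $C_N$.

\begin{prop}\label{ptri}
The generators $Z$ and $X$ are tridiagonal in the basis $\{e_m\}$:
\begin{align}
(Z+1)e_m&=A_m(e_{m+1}-e_m)+C_m(e_{m-1}-e_m),\label{Ze}\\
(X+\alpha)e_m&=-mA_m(e_{m+1}-e_m)+(m+\gamma)C_m(e_{m-1}-e_m).\label{Xe}
\end{align}
\end{prop}
\pf We use the standard argument for orthogonal polynomials. Multiplication by $x=Z+1$ raises the degree by at most one, so $(xe_m,e_k)=0$ for $k>m+1$. By symmetry the same holds for $k<m-1$. The component of $xe_m$ along $e_{m+1}$ is $A_m$, by the leading terms. The component along $e_{m-1}$ is $C_m$, because $(xe_m,e_{m-1})=(e_m,xe_{m-1})=A_{m-1}h_m$.

For $k\neq m$, relation \eqref{VZ} gives $X_{km}=\frac12(\nu_k-\nu_m-\eta_1)Z_{km}$ for the matrix entries. The factor equals $-m$ for $k=m+1$ and $m+\gamma$ for $k=m-1$. Finally, both left-hand sides vanish at $x=0$ while $e_k(0)=1$, which fixes the diagonal entries.\done

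\section{The special functions associated to $\mH$}

\subsection{A single overlap}

For $m,n=0,\dots,N$ and any scalar $s$, define
\begin{equation}
F_m(n,s)=(e_m,g_{N-n,\,s-\beta})=[x^n]\,(1-x)^se_m(x).\label{F}
\end{equation}
The binomial series gives, for $0\le k\le n$ and $(-s)_n\ne0$,
\[
[x^{n-k}](1-x)^s=\frac{(-s)_{n-k}}{(n-k)!}=\frac{(-s)_n}{n!}\,\frac{(-n)_k}{(s+1-n)_k}.
\]
Together with \eqref{e} this yields
\begin{equation}
F_m(n,s)=\frac{(-s)_n}{n!}\;{}_3F_2\left({-m,\,m+\gamma,\,-n\atop -N,\,s+1-n};1\right).\label{F32}
\end{equation}
Put $\hat\alpha=-\mu-1$ and $\hat\beta=\mu+\gamma$, so that $\hat\alpha+\hat\beta+1=\gamma$.

\begin{prop}\label{pF}
The four overlaps are
\begin{equation}
\begin{aligned}
U_m(n)&=F_m(n,\alpha-1),&\qquad \tilde U_m(n)&=-F_m(N-n,\beta+1-\alpha),\\
S_m(n)&=F_m(n,n+\hat\alpha),&\qquad \tilde S_m(n)&=F_m(N-n,N-n+\hat\beta),
\end{aligned}\label{four}
\end{equation}
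and they satisfy
\begin{equation}
-\sum_{n=0}^NU_m(n)\tilde U_k(n)=\sum_{n=0}^NS_m(n)\tilde S_k(n)=h_m\delta_{mk}.\label{bi}
\end{equation}
\end{prop}
\pf For \eqref{four}, compare \eqref{F} with \eqref{bases} and $Zd_n=-g_{n,1-\alpha}$. By \eqref{dual}, $e_m=-\sum_nU_m(n)Zd_n=\sum_nS_m(n)f_n$. Pairing with $e_k$ gives \eqref{bi}.\done

The dual relations, with sums over $m$, follow because the matrices in \eqref{bi} are square. Proposition \ref{pF} holds for all $\alpha$ and $\mu$. The conditions imposed in the next two propositions only keep the denominators of the series from vanishing.

\subsection{The rational functions of Hahn type}

Inserting \eqref{F32} in the first line of \eqref{four} and in \eqref{bi}, we obtain at once:

\begin{prop}\label{pU}
Let $(1-\alpha)_N(\alpha-\beta-1)_N\neq0$. Then
\begin{equation}
U_m(n)=\frac{(1-\alpha)_n}{n!}\,\mathcal U_m(n;\alpha,\beta,N),\qquad
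\tilde U_m(n)=-\frac{(\alpha-\beta-1)_{N-n}}{(N-n)!}\,\mathcal V_m(n),
\end{equation}
and
\begin{equation}
\sum_{n=0}^N\frac{(1-\alpha)_n(\alpha-\beta-1)_{N-n}}{n!\,(N-n)!}\;\mathcal U_m(n;\alpha,\beta,N)\,\mathcal V_k(n)=h_m\delta_{mk}.
\end{equation}
\end{prop}

\subsection{The Hahn polynomials}

\begin{prop}\label{pS}
Let $(\hat\alpha+1)_N(\hat\beta+1)_N\neq0$. Write $Q_m(n)=Q_m(n;\hat\alpha,\hat\beta,N)$ and $r_m=(-1)^m(\hat\alpha+1)_m/(\hat\beta+1)_m$. Then
\begin{equation}
S_m(n)=(-1)^n\frac{(\hat\alpha+1)_n}{n!}\,Q_m(n),\qquad
\tilde S_m(n)=(-1)^{N-n}\frac{(\hat\beta+1)_{N-n}}{(N-n)!}\,r_mQ_m(n),\label{SQ}
\end{equation}
and
\begin{equation}
\sum_{n=0}^Nw_n\,Q_m(n)Q_k(n)=\frac{(-1)^Nh_m}{r_m}\,\delta_{mk},\qquad
w_n=\frac{(\hat\alpha+1)_n(\hat\beta+1)_{N-n}}{n!\,(N-n)!}.
\end{equation}
\end{prop}
\pf Equations \eqref{F32} and \eqref{four} give \eqref{SQ} with $\tilde Q_m(n)=Q_m(N-n;\hat\beta,\hat\alpha,N)$ in place of $r_mQ_m(n)$. Relation \eqref{bi} then reads $\sum_nw_nQ_m\tilde Q_k=(-1)^Nh_m\delta_{mk}$. It remains to see that $\tilde Q_m=r_mQ_m$.

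As polynomials in $n$, $Q_m$ and $\tilde Q_m$ have degree $m$ and leading coefficients $(-1)^m\ell_m/(\hat\alpha+1)_m$ and $\ell_m/(\hat\beta+1)_m$. Thus $\tilde Q_m=r_mQ_m+\sum_{k<m}t_kQ_k$, and $\sum_nw_n\tilde Q_m\tilde Q_k=(-1)^Nh_kt_k$ for $k<m$. This sum vanishes, since $\tilde Q_k$ is a combination of $Q_0,\dots,Q_k$. Hence every $t_k$ is zero.\done

\section{Bispectrality}

All the bispectral equations are special cases of the identities below. Terms with $m$ or $n$ outside $\{0,\dots,N\}$ are read as zero.

\begin{prop}
For $m,n=0,\dots,N$ and all $s$, the function $F_m=F_m(n,s)$ satisfies
\begin{gather}
nF_m=(n-s-1-m)A_m(F_{m+1}-F_m)+(n-s-1+m+\gamma)C_m(F_{m-1}-F_m),\label{rec}\\
(\nu_m-\nu_{n-s})F_m(n,s)=(n+1)(n-N)F_m(n+1,s)+s(s-\beta)F_m(n,s-1),\label{dif}\\
F_m(n,s+1)=F_m(n,s)-F_m(n-1,s).\label{pas}
\end{gather}
\end{prop}
\pf Given $n$ and $s$, choose $\mu=n-s-1$, so that $F_m=(f_n^*,e_m)$ for every $m$. We have $(f_n^*,(W-\rho_n)e_m)=0$ and $W-\rho_n=(X+\alpha)+\mu(Z+1)-n$. By Proposition \ref{ptri}, this is \eqref{rec}. For \eqref{dif}, pair $e_m$ with \eqref{Vg} taken at $(N-n,s-\beta)$, and use $V^T=V$ and $\nu_{N-\beta-t}=\nu_t$. Equation \eqref{pas} is immediate from \eqref{F}.\done

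\subsection{Biorthogonal rational functions}

Put $s=\alpha-1$ in \eqref{rec}. Put $s=\alpha$ in \eqref{dif}, and note that $F_m(n,\alpha)=U_m(n)-U_m(n-1)$ by \eqref{pas}. This gives:

\begin{prop}\label{bU}
The overlap $U_m=U_m(n)$ satisfies
\begin{equation}
nU_m=(n-\alpha-m)A_m(U_{m+1}-U_m)+(n-\alpha+m+\gamma)C_m(U_{m-1}-U_m)
\end{equation}
and
\begin{multline}
(\nu_m-\nu_{n-\alpha})\big(U_m(n)-U_m(n-1)\big)\\
=(n+1)(n-N)\big(U_m(n+1)-U_m(n)\big)+\alpha(\alpha-\beta)U_m(n).
\end{multline}
By \eqref{four}, $\tilde U_m(N-n)$ obeys the same equations with $\alpha$ replaced by $\beta+2-\alpha$.
\end{prop}
The coefficients of the first equation are affine in $n$, so it is a GEVP in $m$ with eigenvalue $\lambda_n=\alpha-n$. The second is a GEVP in $n$ with eigenvalue $\nu_m$.

\subsection{Orthogonal polynomials}

Put now $s=n-\mu-1$ in \eqref{rec} and \eqref{dif}. By \eqref{pas} we have $F_m(n,s-1)=S_m(n)+S_m(n-1)$ and, for $n<N$, $F_m(n+1,s)=S_m(n+1)+S_m(n)$. This gives:

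\begin{prop}\label{bS}
The overlap $S_m=S_m(n)$ satisfies the two EVPs
\begin{equation}
nS_m=(\mu-m)A_m(S_{m+1}-S_m)+(\mu+m+\gamma)C_m(S_{m-1}-S_m)
\end{equation}
and
\begin{multline}
(\nu_m-\nu_{\mu+1})S_m(n)=(n+1)(n-N)\big(S_m(n+1)+S_m(n)\big)\\
+(n-\mu-1)(n-\mu-1-\beta)\big(S_m(n)+S_m(n-1)\big).
\end{multline}
By \eqref{four}, $\tilde S_m(N-n)$ obeys the same equations with $\mu$ replaced by $N-1-\beta-\mu$.
\end{prop}
Through \eqref{SQ}, these are the recurrence relation and the difference equation of the Hahn polynomials.

\begin{rem}
The matrix shapes found in Section 4 of \cite{VZ} were not needed, but they can be read from \eqref{Zg} and \eqref{Vg}. Since $g_{n,s-1}=\sum_{j\ge n}g_{j,s}$, the choice $s=-\alpha$ shows that $V$ is a Hessenberg matrix in the basis $\{d_n\}$. The choice $s=1-\alpha$ shows that $VZ$, and hence $VX$, is tridiagonal in that basis. The choice $s=\mu-n$ shows that $V$ is tridiagonal in $\{f_n\}$. The starred bases are families of the same two kinds, listed in reverse order.
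\end{rem}

\section{Conclusion}

Once $V$ is made symmetric, the overlaps attached to $\mH$ are all values of $F_m(n,s)=[x^n](1-x)^se_m$. The rational functions and their partners are found on the lines where $s$ is constant, and the Hahn polynomials on the lines where $s-n$ is constant. The two orthogonality relations both express the orthogonality of the $e_m$. The recurrence relations come from the symmetry of multiplication by $x$, and the difference equations from the single differentiation \eqref{Vg}. This removes the separate evaluation of the partner overlaps, the transformation formulas, and the verification of the tridiagonal actions one at a time. The potential and the $\mathcal U(\mathfrak{sl}_2)$ realization described in \cite{VZ} are independent observations and have not been revisited.

\appendix

\section{Reduction to the differential model}

We prove Proposition \ref{pall} by a highest weight argument patterned on the one for $\mathfrak{sl}_2$. Let $D=Z^{-1}X$. Relation \eqref{ZX} gives
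\begin{equation}
D(Z+1)=(Z+1)(D-1),\qquad DZ=X-Z-1.
\end{equation}
If $Dv=\alpha v$, the nonzero vectors $(Z+1)^nv$ are therefore eigenvectors of $D$ with eigenvalues $\alpha-n$. In particular they are independent.

(a) Choose an eigenvector $v$ whose eigenvalue $\alpha$ is such that $\alpha+1$ is not an eigenvalue. The span $L$ of the vectors $(Z+1)^nv$ is stable under $Z$, $D$ and $X=ZD$. By \eqref{VZ},
\begin{equation}
VZy\equiv ZVy\pmod L\qquad\text{for all }y\in L.\label{modL}
\end{equation}
Hence $VXv\equiv\alpha ZVv$, and \eqref{XV} applied to $v$ shows that $L$ contains
\[
\big(X-(\alpha+2)Z-1\big)Vv=(D-\alpha-1)Z\,Vv.
\]
The operator $(D-\alpha-1)Z$ is invertible and preserves $L$, so $Vv\in L$. Induction with \eqref{modL} gives $VL\subset L$, and irreducibility gives $L=M$.

(b) Let $Xv=\alpha Zv$ and identify $(Z+1)^nv$ with $g_{n,-\alpha}$. By \eqref{Zg} and \eqref{Xg}, $Z$ and $X$ take the form \eqref{model}. Put $\beta=N-1-\eta_1$, and let $V_0$ be the third operator of \eqref{model}. The trace of \eqref{VZ} gives $\eta_3=2\alpha-\beta-1$, in agreement with \eqref{eta}. Thus $V-V_0$ commutes with $Z$ and is multiplication by some $p\in\VN$. Subtracting the relations \eqref{XV} for $V$ and for $V_0$, we get
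\[
x(1-x)p'+(1-2x)p=\epsilon,\qquad \epsilon=\eta_0-(\eta_1\alpha+\beta+1).
\]
The operator on the left is triangular on the monomials, with diagonal entries $1,\dots,N+1$. The solution $p=\epsilon/(1-x)$ is hence the only one.

Choose $\sigma$ with $\sigma(\sigma+\beta)+\epsilon=0$. Equations \eqref{Xg} and \eqref{Vg} now read
\[
(X+\sigma Z+nZ)g_{n,\sigma}=-(\alpha+\sigma)g_{n,\sigma},\qquad
(V-\nu_\sigma)g_{n,\sigma}=u_n\,g_{n-1,\sigma}-n(n+\gamma+2\sigma)g_{n,\sigma}.
\]
Upon renaming $g_{n,\sigma}$ as $x^n$, the operators $Z$, $X+\sigma Z$ and $V-\nu_\sigma$ become \eqref{model} with parameters $\alpha+\sigma$ and $\beta+2\sigma$.\done

For the real modules with real spectra considered in \cite{VZ}, the whole argument takes place over $\mathbb R$. Indeed $\sigma$ is then real, because the eigenvalues $\nu_{\sigma+1}$ and $\nu_\sigma$ of $V$ differ by $\eta_1-2\sigma$.

\end{document}
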